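\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}

\begin{document}
\title[Curvature of Shrinking Sasaki--Ricci Solitons]{A Short Proof of the
Curvature Estimate for Gradient Shrinking Sasaki--Ricci Solitons of
Dimension Five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chang, Lin and Qiu showed that a complete five-dimensional gradient
shrinking Sasaki--Ricci soliton whose transverse scalar curvature $R^T$ is
bounded above satisfies $|\Rm^T|\le CR^T$. Their proof, modelled on that of
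Munteanu--Wang, passes through six successive a priori estimates. We obtain
the bound from one application of the maximum principle, to the function
$|\Rm^T|+|\Ric^T|^2/R^T-AR^T$ with $A$ a large constant. The reason is an
exact formula for the norm of the derivative of $\Ric^T/R^T$ in transverse
complex dimension two. No estimate of $\nabla^T\Rm^T$, no integration over
the manifold and no case distinction on the Reeb flow is needed. The proof
also allows $R^T$ to grow like a small multiple of the potential.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Sasaki--Ricci flow of Smoczyk--Wang--Zhang \cite{SWZ} deforms the
transverse K\"ahler metric of a Sasakian manifold by its Ricci curvature,
and Sasaki--Ricci solitons \cite{FOW} are the structures which move
self-similarly under it. A Sasakian manifold $(M,\xi,\eta,\Phi,g)$ with a
smooth function $f$ is a \emph{gradient shrinking Sasaki--Ricci soliton} if
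\begin{equation}
\Ric^T+\Hess^Tf=\lambda g^T,\qquad \xi f=0,\qquad \lambda>0,
\label{eq:soliton}
\end{equation}
as an equation of real symmetric tensors. By Hamilton's identity, a constant
can be added to $f$ so that
\begin{equation}
R^T+|\nabla^Tf|^2=2\lambda f.
\label{eq:normal}
\end{equation}
The soliton is then called \emph{normalized}.

Suppose that $\dim M=5$. When the Reeb foliation is regular, its leaf space
is a K\"ahler--Ricci shrinker surface. Complete surfaces of this kind have
bounded scalar curvature by Li--Wang \cite{LW}; Li--Zhang \cite{LZ} have
extended this to all dimensions. The step from the scalar curvature to the
full curvature is the theorem of Munteanu--Wang \cite{MW}: a complete
four-dimensional gradient shrinker with bounded scalar curvature satisfies
$|\Rm|\le CR$. A general Reeb foliation has no smooth leaf space. In that
generality Chang--Lin--Qiu proved the following theorem, which they use in
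their study of the geometry at infinity \cite{CLQ1,CLQ2}.

\begin{theorem}[{\cite[Theorem~1.1]{CLQ1}}]
\label{thm:main}
Let $(M^5,\xi,\eta,\Phi,g,f)$ be a normalized gradient shrinking
Sasaki--Ricci soliton which is connected, complete and noncompact, and
suppose that $\sup_MR^T<\infty$. Then one of the following holds.
\begin{enumerate}
\item $R^T\equiv0$ and $\Rm^T\equiv0$.
\item $R^T>0$ everywhere and, for some constants $C,c>0$,
\[
R^Tf\ge c,\qquad |\Rm^T|+|\Ric^T|\le CR^T.
\]
\end{enumerate}
In either case $|\Rm^T|\le CR^T$ and $|\Rm_g|\le C(1+R^T)=C(5+R_g)$. In
particular $\Rm^T$ and $\Rm_g$ are bounded.
\end{theorem}

Our purpose is to give a short proof of this theorem. The arguments of
\cite{MW} and \cite{CLQ1} reach $|\Rm|\le CR$ by a bootstrap which involves
$\Ric$, $\Rm$ and $\nabla\Rm$. We replace the bootstrap by the pointwise
identity
\begin{equation}
R^T\Bigl|\nabla^T\frac{\Ric^T}{R^T}\Bigr|
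=\frac12\,|\nabla^Tf|\,
\Bigl|\Rm^T-\frac{2}{R^T}\,\rho^T\otimes\rho^T\Bigr|,
\label{eq:intro-key}
\end{equation}
where $\rho^T$ is the transverse Ricci form (Lemma~\ref{lem:key}). The left
side supplies the good gradient term in the drift Laplacian of
$|\Ric^T|^2/R^T$. The last factor on the right is comparable to
\[
v=|\Rm^T|+\frac{|\Ric^T|^2}{R^T}
\]
wherever $v\ge4R^T$. Hence, for large $A$, the function $w=v-AR^T$ satisfies
$\Delta w-\langle\nabla f,\nabla w\rangle\ge w^2$ on $\{w>0\}$, and this
forces $w\le0$. The same maximum principle gives $R^T\ge0$ and $R^Tf\ge c$.

\begin{remark}
The proof gives $|\Rm^T|\le CR^T$ under the weaker hypothesis
$R^T\le B+\varepsilon_0\lambda f$, where $B$ is any constant and
$\varepsilon_0>0$ is universal (Theorem~\ref{thm:curvature}). Hypotheses of
this form were considered for four-dimensional Riemannian shrinkers by
Cao--Ribeiro--Zhou \cite{CRZ}, who bound the curvature in terms of $f$.
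\end{remark}

\textbf{Organization.} Section~\ref{sec:prelim} lists the standard local
formulas. Besides these we assume only textbook facts, such as the variation
formulas for arc length and the strong maximum principle.
Section~\ref{sec:scalar} proves the maximum principle for basic functions
and the assertions about $R^T$ and $f$. Section~\ref{sec:curvature} proves
\eqref{eq:intro-key} and the curvature estimate, and ends with a comparison
with the earlier proofs.

\section{Preliminaries}
\label{sec:prelim}

From now on $(M^5,\xi,\eta,\Phi,g,f)$ is connected and complete and
satisfies \eqref{eq:soliton} and \eqref{eq:normal}.

\subsection{Transverse K\"ahler Geometry}

We recall the following facts from \cite{BG}. The Reeb field $\xi$ is a unit
Killing field, so its orbits are geodesics. Locally, $M$ is a Riemannian
submersion along these orbits over a K\"ahler surface $(h,J)$, with
horizontal distribution $D=\ker\eta$. The transverse tensors are those of
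this surface. As in \cite{CLQ1} we write
\[
h=g^T,\qquad T=\Rm^T,\qquad Q=\Ric^T,\qquad s=R^T.
\]
Extend $T$ by zero in the Reeb direction. By O'Neill's formulas, $\Rm_g-T$
is a universal algebraic expression in $g$, $\eta$ and $\Phi$, and
\begin{equation}
\Ric_g|_D=Q-2h,\qquad s=R_g+4,\qquad |\Rm_g|\le|T|+C_0
\label{eq:oneill}
\end{equation}
with a universal constant $C_0$.

A function is \emph{basic} if it is constant on Reeb orbits. For functions
on $M$ put $L_f=\Delta_g-\langle\nabla f,\nabla\,\cdot\,\rangle$. Since the
orbits are geodesics, $L_f$ agrees on basic functions with the drift
Laplacian of the local quotient. On transverse tensors, $\nabla$ and $L_f$
denote the Levi-Civita connection and the rough drift Laplacian of that
quotient.

Indices refer to an $h$-orthonormal frame and are summed from $1$ to $4$
when repeated. The squared norm of a tensor, also of a two-form, is the sum
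of the squares of all its components. With
$R(U,V)=[\nabla_U,\nabla_V]-\nabla_{[U,V]}$ we set
$T_{ijkl}=h(R(e_k,e_l)e_j,e_i)$, so that $T_{ijij}=s$. Let
$\omega=h(J\cdot,\cdot)$ and $\rho=Q(J\cdot,\cdot)$. By the K\"ahler
condition, $\rho$ and the two-forms $T_{ij\,\cdot\,\cdot}$ are
$J$-invariant, and
\begin{equation}
T_{ijkl}\,\omega_{kl}=2\rho_{ij},\qquad \rho_{kl}\,\omega_{kl}=s,\qquad
|\rho|=|Q|.
\label{eq:kahler}
\end{equation}

The dimension enters mainly through a familiar property of anti-self-dual
forms.

\begin{lemma}
\label{lem:asd}
If a $J$-invariant two-form $\beta$ on $D$ is orthogonal to $\omega$, then
$|\beta(\cdot,X)|^2=\frac14|X|^2|\beta|^2$ for every $X\in D$.
\end{lemma}

\begin{proof}
Choose the frame so that $X=|X|e_1$, $e_2=Je_1$ and $e_4=Je_3$. The
hypotheses say that $\beta_{24}=\beta_{13}$, $\beta_{23}=-\beta_{14}$ and
$\beta_{34}=-\beta_{12}$. Hence
$|\beta|^2=4(\beta_{12}^2+\beta_{13}^2+\beta_{14}^2)$.
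\end{proof}

\subsection{Identities of Sasaki--Ricci Solitons}

The local quotients are gradient Ricci solitons. They therefore satisfy the
following local identities; see \cite{PW} or \cite[Lemmas~2.1 and~2.2]{Cao}:
\begin{align}
L_ff&=4\lambda-2\lambda f,& L_fs&=2\lambda s-2|Q|^2,\label{eq:Ls}\\
L_fQ_{ij}&=2\lambda Q_{ij}-2T_{ipjq}Q_{pq},& L_fT&=2\lambda T+T*T.
\label{eq:LT}
\end{align}
Here $T*T$ is a universal quadratic expression. We fix a universal $c_0>0$
with $|T*T|\le c_0|T|^2$. We also need a well-known identity which is
special to the K\"ahler case.

\begin{lemma}
\label{lem:killing}
With $X=J\nabla f$ one has
\begin{equation}
\nabla_k\rho_{ij}=T_{ijkl}X_l,\qquad \nabla_ks=2\rho_{kl}X_l.
\label{eq:drho}
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:soliton}, $\nabla_iX_j=\lambda\omega_{ij}-\rho_{ij}$. This is
skew, so $X$ is a Killing field of $h$. Every Killing field satisfies
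$\nabla^2_{W,U}X=R(W,X)U$, that is, $\nabla_k\nabla_iX_j=-T_{ijkl}X_l$. Since
$\omega$ is parallel, this is the first formula. Contracting it with
$\omega_{ij}$ and using \eqref{eq:kahler} gives the second.
\end{proof}

The $D$-homothety $g\mapsto\tau g^T+\tau^2\eta\otimes\eta$, $\tau>0$,
produces another complete normalized soliton with the same potential. It
divides each of $\lambda$, $s$, $|Q|$, $|T|$ and $|\nabla f|^2$ by $\tau$.
In proving statements about transverse quantities we may thus assume that
$\lambda=3$, and we do so. For $Y\in D$ one has
$\Hess_gf(Y,Y)=\Hess^Tf(Y,Y)$, so \eqref{eq:soliton} and \eqref{eq:oneill}
give
\begin{equation}
\Ric_g(Y,Y)+\Hess_gf(Y,Y)=|Y|^2\qquad(Y\in D).
\label{eq:horizontal}
\end{equation}

\section{The Transverse Scalar Curvature and the Potential}
\label{sec:scalar}

No curvature bound is assumed in this section. The methods are classical,
except that \eqref{eq:horizontal} is available only along horizontal
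geodesics.

\subsection{A Maximum Principle for Basic Functions}

Fix $p\in M$, put $r=d_g(p,\cdot)$ and $b=4+\max_{\{r\le1\}}|\nabla f|$, and
let
\[
\Sigma=\{x\in M:\ r(x)\le r(y)\text{ for all $y$ on the Reeb orbit of }x\}.
\]
Let $\gamma:[0,\ell]\to M$ be a unit-speed minimizing geodesic from $p$ to a
point $x\in\Sigma\setminus\{p\}$. By the first variation formula,
$\dot\gamma(\ell)\perp\xi$. Since $\xi$ is Killing, $g(\dot\gamma,\xi)$ is
constant, so $\gamma$ is horizontal. With $F=f\circ\gamma$, equation
\eqref{eq:horizontal} reads $\Ric_g(\dot\gamma,\dot\gamma)=1-F''$. For
continuous piecewise smooth $\phi$ with $\phi(0)=0$, integration by parts
gives
\begin{equation}
\begin{split}
I(\phi)&:=\int_0^\ell\bigl(4(\phi')^2
-\phi^2\,\Ric_g(\dot\gamma,\dot\gamma)\bigr)\,dt\\
&\phantom{:}=\phi(\ell)^2F'(\ell)
+\int_0^\ell\bigl(4(\phi')^2-\phi^2-2\phi\phi'F'\bigr)\,dt.
\end{split}
\label{eq:index}
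\end{equation}

The next lemma is a version of the maximum principle of Cheng--Yau
\cite{CY}, proved with a barrier in the sense of Calabi \cite{Cal}.

\begin{lemma}
\label{lem:max}
Let $w$ be a continuous basic function on $M$. Suppose that on the set
$\{w>0\}$ it is smooth and satisfies $L_fw\ge aw^2$ with a constant $a>0$.
Then $w\le0$ on $M$.
\end{lemma}

\begin{proof}
Suppose that $U=\{w>0\}$ is not empty. The function $z=w^{-1/2}$ on $U$ is
basic, its sublevel sets are closed in $M$, and
\begin{equation}
zL_fz=3|\nabla z|^2-\frac{L_fw}{2w^2}\le3|\nabla z|^2-\frac a2.
\label{eq:z}
\end{equation}
In particular $z$ does not attain its infimum. For $\varepsilon>0$ the
function $z+\varepsilon r$ has compact sublevel sets, so it has a minimum
point $x_\varepsilon\in U$. As $z$ is basic, $x_\varepsilon\in\Sigma$. From
$z(x_\varepsilon)\le z+\varepsilon r$ we get $z(x_\varepsilon)\to\inf z$ as
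$\varepsilon\to0$. Since the infimum is not attained,
$r(x_\varepsilon)>1$ for small $\varepsilon$.

Take $\gamma$ as above with $x=x_\varepsilon$, and let
$\phi(t)=\min\{t,1\}$. For small $Y\in T_xM$ let $Y(t)$ be its parallel
extension along $\gamma$, and let $\bar r(\exp_xY)$ be the length of the
curve $t\mapsto\exp_{\gamma(t)}(\phi(t)Y(t))$. Then $\bar r$ is smooth near
$x$, and $\bar r\ge r$ with equality at $x$. The first and second variation
formulas give $\nabla\bar r(x)=\dot\gamma(\ell)$ and
$\Delta_g\bar r(x)=I(\phi)$. By \eqref{eq:index},
\[
L_f\bar r(x)=I(\phi)-F'(\ell)\le4+\max_{[0,1]}|F'|\le b.
\]
The function $z+\varepsilon\bar r$ has a local minimum at $x_\varepsilon$,
so $|\nabla z|=\varepsilon$ and $L_fz\ge-\varepsilon b$ there. Now
\eqref{eq:z} gives $a/2\le3\varepsilon^2+\varepsilon b\,z(x_\varepsilon)$,
which is false for small $\varepsilon$.
\end{proof}

\subsection{Lower Bounds for the Scalar Curvature and the Potential}

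The Riemannian models of the next three statements are due to B.-L.~Chen
\cite{Che} and Pigola--Rimoldi--Setti \cite{PRS}, to Cao--Zhou \cite{CaZ},
and to Chow--Lu--Yang \cite{CLY}, respectively, and our proofs use their
ideas. For Sasakian versions see \cite{CLLQ} and \cite[Section~3]{CLQ1}.

\begin{lemma}
\label{lem:dichotomy}
Either $s>0$ on $M$, or $T\equiv0$. In both cases $f\ge0$.
\end{lemma}

\begin{proof}
By \eqref{eq:Ls} and $|Q|^2\ge s^2/4$, the function $w=-s$ satisfies
$L_fw\ge w^2/2$ where it is positive. Hence $s\ge0$ by Lemma~\ref{lem:max},
and $f\ge0$ by \eqref{eq:normal}. Since $L_fs\le2\lambda s$, the strong
maximum principle shows that $s>0$ or $s\equiv0$.

If $s\equiv0$, then $Q\equiv0$ by \eqref{eq:Ls}. Thus
$T_{ijkl}\omega_{kl}=0$ and $T_{ijkl}X_l=0$, by \eqref{eq:kahler} and
\eqref{eq:drho}. Lemma~\ref{lem:asd} gives $|\nabla f|\,|T|=0$. As
$\Hess^Tf=\lambda h$, the gradient of $f$ vanishes on no nonempty open set,
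and so $T\equiv0$.
\end{proof}

\begin{lemma}
\label{lem:sublevel}
Every continuous basic function on $M$ is bounded on every sublevel set of
$f$.
\end{lemma}

\begin{proof}
Since $s\ge0$, we have $|\nabla f|\le\sqrt{2\lambda f}$, so
$\sqrt{2\lambda f}$ is $\lambda$-Lipschitz. Let $x\in\Sigma$ with
$\ell=r(x)\ge2$, and take $\phi(t)=\min\{t,1,\ell-t\}$ in \eqref{eq:index}.
Since $\gamma$ is minimizing, $I(\phi)\ge0$. Therefore
\[
\ell-2\le\int_0^\ell\phi^2\,dt
\le8+\max_{[0,1]}|F'|+\max_{[\ell-1,\ell]}|F'|
\le4+b+\lambda+\sqrt{2\lambda f(x)}.
\]
Thus $\Sigma\cap\{f\le t_0\}$ is relatively compact for every $t_0$.

Now let $y\in\{f\le t_0\}$. The closure of the Reeb orbit of $y$ is
invariant under the Reeb flow, so a point $x$ of it nearest to $p$ lies in
$\Sigma$. Every continuous basic function, including $f$, has the same value
at $x$ as at $y$. The lemma follows.
\end{proof}

\begin{proposition}
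\label{prop:sf}
If $s>0$, then $sf\ge c$ on $M$ for some $c>0$.
\end{proposition}

\begin{proof}
By \eqref{eq:normal}, $f>0$. Lemma~\ref{lem:sublevel}, applied to $1/s$ and
$1/(sf)$, gives $c\in(0,1)$ such that $s>c$ and $sf\ge c$ on $\{f\le2\}$.
Put
\[
w=\frac{c}{\max\{f-1,1\}}-s.
\]
On $\{w>0\}$ we have $f>2$, $s<1$ and $w<1$. There \eqref{eq:normal} and
\eqref{eq:Ls} give
\[
L_f\frac1{f-1}=\frac{2\lambda}{f-1}+\frac{2\lambda(f+1)-2s}{(f-1)^3}
\ge\frac{2\lambda}{f-1},
\]
and hence $L_fw\ge2\lambda w\ge w^2$. By Lemma~\ref{lem:max}, $w\le0$. So
$sf\ge c$ also on $\{f>2\}$.
\end{proof}

\section{The Curvature Estimate}
\label{sec:curvature}

\begin{theorem}
\label{thm:curvature}
There is a universal constant $\varepsilon_0>0$ with the following property.
If $s\le B+\varepsilon_0\lambda f$ on $M$ for some constant $B$, then
$|T|+|Q|\le Cs$ on $M$ for some constant $C$.
\end{theorem}

By Lemma~\ref{lem:dichotomy} we may assume that $s>0$. Define
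\[
P=T-\frac2s\,\rho\otimes\rho,\qquad u=\frac{|Q|^2}{s},\qquad v=|T|+u.
\]
Since $s>0$, the tensor $T$ has no zeros, so the basic function $v$ is
smooth.

\subsection{The Pointwise Identity}

\begin{lemma}
\label{lem:key}
At every point of $M$,
\begin{equation}
s^2\,|\nabla(Q/s)|^2=\tfrac14|\nabla f|^2|P|^2
\qquad\text{and}\qquad v\le7|P|+2s.
\label{eq:key}
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:drho},
\[
s\,\nabla_k(\rho_{ij}/s)=T_{ijkl}X_l-\frac2s\,\rho_{ij}\rho_{kl}X_l
=P_{ijkl}X_l.
\]
For fixed $i,j$ the two-form $P_{ij\,\cdot\,\cdot}$ is $J$-invariant, and
$P_{ijkl}\omega_{kl}=2\rho_{ij}-2\rho_{ij}=0$ by \eqref{eq:kahler}. Apply
Lemma~\ref{lem:asd} to it and sum over $i,j$. This proves the identity,
because $|X|=|\nabla f|$ and $|\nabla(\rho/s)|=|\nabla(Q/s)|$.

Next, $P_{ijij}=s-2u$, and $|P_{ijij}|\le4|P|$ by the Cauchy--Schwarz
inequality for this sum of sixteen terms. So $u\le2|P|+s/2$. Also
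$|T|\le|P|+2u$. Hence $v\le|P|+3u\le7|P|+2s$.
\end{proof}

\subsection{Proof of the Estimate}

\begin{proof}[Proof of Theorem~\ref{thm:curvature}]
Equation \eqref{eq:LT} and Kato's inequality give
\[
L_f|T|\ge2\lambda|T|-c_0|T|^2,\qquad
L_f|Q|^2\ge2|\nabla Q|^2+4\lambda|Q|^2-4|T||Q|^2.
\]
By the quotient rule and \eqref{eq:Ls},
\begin{align*}
L_fu&=\frac{L_f|Q|^2}{s}-2\lambda u+2u^2
-\frac{4\langle Q,\nabla_{\nabla s}Q\rangle}{s^2}
+\frac{2|Q|^2|\nabla s|^2}{s^3}\\
&\ge2s\,|\nabla(Q/s)|^2+2\lambda u-4|T|u.
\end{align*}
We add the inequalities for $|T|$ and $u$, and use $4|T|u\le v^2$ and the
identity in \eqref{eq:key}. The result is
\begin{equation}
L_fv\ge2\lambda v+\frac{|\nabla f|^2}{2s}\,|P|^2-(c_0+1)v^2.
\label{eq:Lv}
\end{equation}

Put $\Lambda=2\cdot14^2(c_0+2)$ and $\varepsilon_0=1/(1+\Lambda)$, and let
$\Omega=\{|\nabla f|^2\le\Lambda s\}$. On $\Omega$, \eqref{eq:normal} and
the hypothesis give
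\[
2\lambda f\le(1+\Lambda)s\le(1+\Lambda)B+\lambda f.
\]
Thus $\Omega$ lies in a sublevel set of $f$. By Lemma~\ref{lem:sublevel}
there is $A\ge4$ such that $v/s\le A$ on $\Omega$. Set
\[
w=v-As.
\]
A point at which $w>0$ lies outside $\Omega$, so $|\nabla f|^2>\Lambda s$
there. At such a point we also have $v>4s$, and hence $v\le14|P|$ by
\eqref{eq:key}. The middle term on the right of \eqref{eq:Lv} is therefore
at least $(c_0+2)v^2$. Since $L_fs\le2\lambda s$, we conclude that
\[
L_fw\ge2\lambda w+v^2\ge w^2\qquad\text{on }\{w>0\}.
\]
Lemma~\ref{lem:max} gives $v\le As$ on $M$. In particular $|T|\le As$ and
$|Q|\le\sqrt A\,s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The dichotomy is Lemma~\ref{lem:dichotomy}, and the bound $R^Tf\ge c$ is
Proposition~\ref{prop:sf}. As $f\ge0$, Theorem~\ref{thm:curvature} applies
with $B=\sup_MR^T$ and gives $|\Rm^T|+|\Ric^T|\le CR^T$. These statements
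are invariant under $D$-homothety, up to the value of $c$, so they hold for
every $\lambda>0$. Finally, \eqref{eq:oneill}, applied to the original
metric, gives $|\Rm_g|\le C(1+R^T)=C(5+R_g)$.
\end{proof}

\subsection{Comparison with Earlier Proofs}

\begin{remark}
The closest arguments are those of \cite{MW}, surveyed in
\cite[Section~3]{Cao}, and of \cite[Sections~3 and~4]{CLQ1}.

\begin{enumerate}
\item In \cite{CLQ1} the estimates
\begin{gather*}
|Q|^2\le C\sqrt s,\qquad |T|\le C,\qquad |\nabla T|\le C,\\
|Q|^2\le Cs,\qquad |\nabla T|^2\le Cs,\qquad |Q|\le Cs
\end{gather*}
are proved in turn, each from its own differential inequality. The last two
use weighted integration and volume comparison, and the chain depends on
$sf\ge c$. The proof in \cite{MW} avoids the integration but needs a
gradient estimate for $\log R$. Here \eqref{eq:Lv} replaces the whole chain,
and Proposition~\ref{prop:sf} plays no part in the curvature estimate.

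\item The ingredients of $v$ are not new. The functions $|\Ric|^2/R^a$ and
$|\Rm|+|\Ric|^2$ appear in \cite{MW}, and related combinations are used for
steady solitons by Cao--Cui \cite{CC} and Chan \cite{Cha}. The square
$|\nabla(Q/s)|^2$ goes back to Hamilton's pinching computation \cite{Ham}.
It also appears in the formula for $L_fu$ in \cite{CLQ1}, where only its
sign is used. Identities like Lemma~\ref{lem:asd} have been applied to the
Weyl tensor of solitons, for example by Cao--Tran \cite{CT}. What we add is
Lemma~\ref{lem:key}, which evaluates this square and shows that it controls
all of $v$.

\item Both earlier proofs start from the inequality
$|T|\le C(|Q|+|\nabla Q|/|\nabla f|)$ or a variant of it. Where
$\nabla f\ne0$, Lemma~\ref{lem:key} gives instead
\[
\frac vs\le2+\frac{14\,|\nabla(Q/s)|}{|\nabla f|},
\]
with no undifferentiated Ricci term on the right. This uses the transverse
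K\"ahler structure, so we do not obtain a new proof of the theorem of
\cite{MW} for non-K\"ahler shrinkers.

\item In \cite{CLQ1} the analysis takes place on $M$ or on $M/\mathbb R$,
according to the closure of the Reeb flow in the isometry group. We keep the
use of horizontal minimizing geodesics from that paper. The distinction of
cases is unnecessary, because the extremal points in Lemma~\ref{lem:max} lie
in $\Sigma$ automatically.
\end{enumerate}
\end{remark}

\end{document}
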